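\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\SB}{\mathbb{SB}}
\newcommand{\CW}{\mathbb{CW}}
\newcommand{\RT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Inradius and width in 3-space]{Complete Blaschke--Santal\'o diagrams for
inradius and width in 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A15, 52A40; Secondary 52B10}
\keywords{Inner and outer radii, Steinhagen's inequality, complete systems of
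inequalities, Blaschke--Santal\'o diagram, tetrahedra}

\begin{abstract}
We determine which values the inradius, the width and the diameter of a convex
body in Euclidean 3-space can take simultaneously, and we do the same with the
circumradius in place of the diameter. Each of the two diagrams needs a new
refinement of Steinhagen's inequality, attained by three families of tetrahedra.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\CK^n$ be the family of \emph{convex bodies} in $\R^n$, that is, of compact
convex sets with non-empty interior. The \emph{breadth} of $K\in\CK^n$ in a given
direction is the length of its orthogonal projection onto a line of that
direction. The least breadth is the \emph{width} $w(K)$ and the greatest is the
\emph{diameter} $D(K)$. The \emph{inradius} $r(K)$ and the \emph{circumradius}
$R(K)$ are the radii of a largest ball inside $K$ and of the smallest ball around
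$K$. We drop the argument $K$ when no confusion can arise.

Suppose that $r$ and $w$ are prescribed. How small and how large can $D$ or $R$
be? In the plane the answer has been known since 2000. Here we give it in $\R^3$.

\medskip

Questions of this type go back to Blaschke \cite{Bl}, who asked for the possible
values of volume, surface area and integral mean curvature in $\CK^3$. Santal\'o
\cite{Sa} posed them for triples of magnitudes of planar sets. A list of valid
inequalities is called a \emph{complete system} if every triple of numbers
satisfying it belongs to some convex body. Santal\'o found such a system for
$(r,D,R)$ in the plane, but not for the triples of radii containing $w$. These
were settled by Hern\'andez Cifre \cite{HC} and by Hern\'andez Cifre and Segura
Gomis \cite{HCS}. For $(r,w,D)$ and $(r,w,R)$ their non-linear inequalities are
\begin{equation}\label{eq:planar}
 D^4(w-2r)^2(4r-w)\le 4r^4w,\qquad (4r-w)(w-2r)R\le 2r^3,
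\end{equation}
both attained by isosceles triangles. Brandenberg and Gonz\'alez Merino \cite{BG}
later described the planar diagram of all four radii together.

Much less is known in space. Centrally symmetric bodies were treated in
\cite{HPSS}, but for them one always has $w=2r$. The first complete system for the
whole of $\CK^3$ was obtained in 2025 by Brandenberg, Gonz\'alez Merino and Runge
\cite{BGR}, for the triple $(r,D,R)$; see \cite{BGR2} for that triple in normed
spaces. For $(r,w,D)$ and $(r,w,R)$ in $\R^3$ we know of no sharp inequalities in
the literature other than linear ones. The strongest of these come from Jung's
inequality \cite{Ju} and Steinhagen's inequality \cite{St},
\begin{equation}\label{eq:JS}
 R\le\sqrt{3/8}\,D,\qquad w\le2\sqrt3\,r ,
\end{equation}
and they put no upper bound on $D$ or $R$.

\medskip

We find the spatial counterparts of \eqref{eq:planar} and prove that they complete
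both systems. An infinite triangular prism has $w\le 3r$, so one might expect
$D/w$ to be bounded as soon as $w/r>3$. This is not so: the true threshold is
\[
 s_0:=2+\sqrt6-\sqrt2=3.0352\ldots
\]
Above it, the extremal bodies are tetrahedra of three different shapes, and the
same tetrahedra maximize volume and surface area.

The strategy is that of \cite{BG}. There a body is enlarged to the triangle cut
out by the lines which certify its inradius. This configuration is then deformed
in finitely many steps, each of them monotone for the radius under study, and the
diagram is filled by means of outer parallel bodies and completions. The planar
deformations rest on the inscribed angle theorem. In space we replace them by two
deformations of the Gram matrix of the facet normals.

\medskip

We write $|x|$ for the Euclidean norm, $x\cdot y$ and $x\times y$ for the scalar
and the cross product, and $\B$ for the unit ball of $\R^3$. Volume and surface
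area are denoted by $V$ and $S$. Two classical facts will be needed; see
\cite{BF}, and \cite{BK} for the first one.

\begin{prop}\label{prop:contact}
Let $K\in\CK^3$.
\begin{enumerate}[a)]
\item If $r\B$ is an inball of $K$, then there are at most four affinely
independent unit vectors $u^i$ and numbers $\lambda_i>0$ with $\sum\lambda_i=1$,
$\sum\lambda_iu^i=0$ and $u^i\cdot x\le r$ for all $x\in K$.
\item A ball containing $K$ is the circumball of $K$ if and only if its center
lies in the convex hull of the points of $K$ on its boundary.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:completion}
Every $K\in\CK^3$ has a \emph{completion}, that is, it is contained in a body
whose breadth equals $D(K)$ in every direction.
\end{prop}

Section \ref{s:ideas} reduces the problem to tetrahedra, and Section \ref{s:main}
states the results. The bodies on the boundary of the diagrams are constructed in
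Section \ref{s:skeleton}. Section \ref{s:proofs} contains the proofs of the
theorems and Section \ref{s:final} two closing comments.

\section{Main ideas for describing the diagrams}\label{s:ideas}

The two \emph{Blaschke--Santal\'o diagrams} in question are the images of $\CK^3$
under
\[
 f_D(K)=\left(\frac{2r(K)}{D(K)},\frac{w(K)}{D(K)}\right),\qquad
 f_R(K)=\left(\frac{r(K)}{R(K)},\frac{w(K)}{2R(K)}\right).
\]
As in \cite[Lemma 2.1]{BG}, part a) of the next lemma makes both of them
starshaped with respect to $(1,1)$, the image of the ball.

\begin{lem}\label{lem:fill}
Let $K,L\in\CK^3$.
\begin{enumerate}[a)]
\item Passing from $K$ to $K+\eps\B$, $\eps\ge0$, raises $r$ and $R$ by $\eps$,
and $w$ and $D$ by $2\eps$.
\item Suppose that $K\subset L$, $r(K)=r(L)$ and $w(K)=w(L)$. Then all bodies
$(1-\lambda)K+\lambda L$, $\lambda\in[0,1]$, have this inradius and this width.
Their diameters fill $[D(K),D(L)]$ and their circumradii fill $[R(K),R(L)]$.
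\end{enumerate}
\end{lem}

\begin{proof}
In a) the constant $\eps$ is added to the support function. Part b) follows from
the monotonicity and the continuity of the four radii.
\end{proof}

Now let $T=\conv\{v^0,\dots,v^3\}$ be a tetrahedron with barycentric coordinates
$b_0,\dots,b_3$, and let $a^i$ be the gradient of $b_i$. Thus $\sum a^i=0$. We put
\[
 \ell_i=|a^i|,\qquad x^j=a^0+a^j\quad(j=1,2,3),\qquad
 \Delta(T)=4\det(a^0,a^1,a^2)^2 .
\]
The following dictionary is essentially classical (compare \cite{St,Al}).

\begin{lem}\label{lem:dict}
With $d_{ij}:=|v^i-v^j|^2$ one has
\begin{enumerate}[a)]
\item $1/r(T)=\sum_i\ell_i$ and
$1/w(T)=\max\{\ell_0,\dots,\ell_3,|x^1|,|x^2|,|x^3|\}$;
\item $\sum_i\ell_i^2=\sum_j|x^j|^2$;
\item $V(T)=1/(3\sqrt{\Delta})$, and $d_{ij}=4|a^k\times a^l|^2/\Delta$ for
$\{i,j,k,l\}=\{0,1,2,3\}$;
\item $D(T)^2\le3/\Delta$ if $w(T)\ge1$;
\item $R(T)^2=\max\{\sum_{i<j}\lambda_i\lambda_jd_{ij}:\lambda_i\ge0,\
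\sum\lambda_i=1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
a) At the incenter $b_i=r(T)\ell_i$, and the $b_i$ sum to $1$. Every $u\in\R^3$
can be written as $\sum c_ia^i$, and the range of $u\cdot x$ on $T$ has length
$\max c_i-\min c_i$. Hence $1/w(T)$ is the maximum of $|\sum c_ia^i|$ over
$c\in[0,1]^4$. By convexity it is attained at a vertex of this cube.

b) Expand the right-hand side and use $\sum a^i=0$.

c) The affine map $(b_0,b_1,b_2)$ takes $T$ to a simplex of volume $1/6$. The
vector $v^i-v^j$ is orthogonal to $a^k$ and $a^l$, and $a^i\cdot(v^i-v^j)=1$.

d) By a), the triangle with side vectors $a^k$, $a^l$, $-a^k-a^l$ has sides of
length at most $1$. So $|a^k\times a^l|\le\sqrt3/2$, and c) applies.

e) For the circumcenter $c$ we have
\[
 \sum_{i<j}\lambda_i\lambda_jd_{ij}
 =\sum_i\lambda_i|v^i-c|^2-\Big|\sum_i\lambda_iv^i-c\Big|^2\le R(T)^2 .
\]
Proposition \ref{prop:contact} b) provides weights giving equality.
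\end{proof}

\begin{lem}\label{lem:enlarge}
If $K\in\CK^3$ and $w(K)>3r(K)$, then $K$ is contained in a tetrahedron $T$ with
$r(T)=r(K)$.
\end{lem}

\begin{proof}
Take $u^i$ and $\lambda_i$ from Proposition \ref{prop:contact} a). The affine
functions $b_i(x)=\lambda_i(r-u^i\cdot x)/r$ sum to $1$ and are non-negative on
$K$. So the breadth of $K$ in direction $u^i$ is at most $r/\lambda_i$, which
gives $\lambda_i\le r/w<1/3$. Hence there are four vectors $u^i$, and the origin
is interior to their convex hull. The $b_i$ are therefore the barycentric
coordinates of a tetrahedron $T\supset K$, and $1/r(T)=\sum\lambda_i/r=1/r$.
\end{proof}

It thus suffices to bound $D$ and $R$ from above for tetrahedra of given inradius
and of width at least $1$, and to find bodies attaining the bounds.

\section{Main inequalities}\label{s:main}

We begin with the linear inequalities, all of which are known.

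\begin{prop}\label{prop:known}
Every $K\in\CK^3$ satisfies
\begin{align}
 2r&\le w,\tag{$lb_1$}\label{lb1}\\
 w&\le D,\tag{$ub_1$}\label{ub1}\\
 w&\le r+R,\tag{$ub_2$}\label{ub2}\\
 w&\le r+\sqrt{3/8}\,D,\tag{$ub_3$}\label{ub3}\\
 w&\le 2\sqrt3\,r.\tag{$ub_4$}\label{ub4}
\end{align}
\end{prop}

The first two are obvious. If $K\subset R\B$, then the support function of $K$ is
at least $w-R$ on unit vectors, which gives \eqref{ub2}. The last two then follow
from \eqref{eq:JS}.

The new inequalities depend on the ratio $s=w/r$. Besides $s_0$, the relevant
values of $s$ are
\[
 s_1=2+\sqrt{14/13}=3.0377\ldots,\qquad s_2=2+\sqrt2,\qquad s_3=2\sqrt3 .
\]
Throughout the paper we abbreviate
\[
 \gamma=\tfrac14\,s\sqrt{12-s^2},\qquad t=(s-2)^2 .
\]
On $[s_2,s_3]$ the number $\gamma$ decreases from $1/2$ to $0$. On $(s_0,s_2]$ the
number $t$ increases from $8-4\sqrt3$ to $2$. Put
\begin{align*}
 \delta_1&=\sqrt{\frac2{1-\gamma}},&
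 \delta_2&=\frac2{t-1},&
 \delta_3&=\sqrt{\frac{48}{16t-t^2-16}},\\
 \rho_1&=\frac{\sqrt{3-3\gamma^2+\gamma^4}}{2(1-\gamma^2)},&
 \rho_2&=\sqrt{\frac{\delta_2^2}4+\frac1{36}},&
 \rho_3&=\frac{\delta_3}2,
\end{align*}
and
\[
 \delta(s)=\begin{cases}\delta_1,&s_2\le s\le s_3,\\
 \max\{\delta_2,\delta_3\},&s_0<s\le s_2,\end{cases}
 \qquad
 \rho(s)=\begin{cases}\rho_1,&s_2\le s\le s_3,\\
 \max\{\rho_2,\rho_3\},&s_0<s\le s_2.\end{cases}
\]
At $s_2$ the two definitions agree, with $\delta=2$ and $\rho=\sqrt{37}/6$. Both
functions are continuous and tend to infinity as $s\downarrow s_0$.

\begin{thm}\label{thm:D}
Let $K\in\CK^3$ with $w>s_0r$. Then
\begin{equation}\tag{$ub_5$}\label{ub5}
 D\le w\,\delta(w/r).
\end{equation}
\end{thm}

\begin{rem}
One has $\delta_2\ge\delta_3$ exactly when $13t^2-40t+28\le0$, that is, for
$s_1\le s\le s_2$. In this range \eqref{ub5} takes the form
\[
 (w-r)(w-3r)\,D\le2r^2w .
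\]
The change of shape at $s_1$ happens at $D=26\,w$.
\end{rem}

\begin{thm}\label{thm:R}
Let $K\in\CK^3$ with $w>s_0r$. Then
\begin{equation}\tag{$ub_6$}\label{ub6}
 R\le w\,\rho(w/r).
\end{equation}
\end{thm}

For $w\le s_0r$ we regard \eqref{ub5} and \eqref{ub6} as empty conditions.

\begin{thm}\label{thm:complete}
\begin{enumerate}[a)]
\item Positive numbers $r,w,D$ are the inradius, width and diameter of some
$K\in\CK^3$ if and only if they satisfy \eqref{lb1}, \eqref{ub1}, \eqref{ub3},
\eqref{ub4} and \eqref{ub5}.
\item Positive numbers $r,w,R$ are the inradius, width and circumradius of some
$K\in\CK^3$ if and only if they satisfy \eqref{lb1}, \eqref{ub2}, \eqref{ub4} and
\eqref{ub6}.
\end{enumerate}
\end{thm}

The proof also yields the largest volume and surface area. For the corresponding
planar bounds see \cite{HSa,GM}. Let $\Delta_*(s)=1-\gamma^2$ on $[s_2,s_3]$ and
$\Delta_*(s)=3/\delta(s)^2$ on $(s_0,s_2]$.

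\begin{cor}\label{cor:vol}
Let $K\in\CK^3$ with $s=w/r>s_0$. Then
\[
 V(K)\le\frac{w^3}{3\sqrt{\Delta_*(s)}},\qquad
 S(K)\le\frac{s\,w^2}{\sqrt{\Delta_*(s)}} ,
\]
and both bounds are attained for every $s\in(s_0,s_3]$.
\end{cor}

\section{The skeleton of the diagrams}\label{s:skeleton}

We first describe the bodies at which pieces of the boundary meet, and then the
families joining them. Table \ref{table} collects the values.

\subsection{Vertices of the diagrams}\label{ss:vertices}

Let $\Gamma$ be the group generated by the permutations of the coordinates and the
changes of two signs.

\begin{itemize}
\item[$\B$] The \emph{ball} has $2r=w=D=2R$.

\item[$\RT$] The \emph{regular tetrahedron} $\RT=\conv\Gamma(2,2,2)$ has
$r=2/\sqrt3$, $w=4$, $D=4\sqrt2$ and $R=2\sqrt3$.

\item[$\SB$] Let $\kappa=(4\sqrt3-2)/3=1.642\ldots$ and
\[
 \SB=\conv\big(\Gamma(2,1,1)\cup\Gamma(\kappa,\kappa,\kappa)\big)\subset\RT .
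\]
This is a truncated tetrahedron with a pyramid on each triangular facet. It plays
the role of the sailing boats of \cite{BG}, so we call it the \emph{spatial
sailing boat}. We claim that
\begin{equation}\label{eq:SB}
 r(\SB)=\frac2{\sqrt3},\qquad w(\SB)=4,\qquad
 R(\SB)=\sqrt3\,\kappa=4-\frac2{\sqrt3},\qquad D(\SB)=\sqrt8\,\kappa .
\end{equation}

The value of $R$ follows from $6<3\kappa^2$ and Proposition \ref{prop:contact} b).
Two points of $\Gamma(2,1,1)$ have squared distance at most $20$. A point of this
orbit and a point of the other have squared distance at most
$3\kappa^2+4\kappa+6<20.7$. Since $8\kappa^2>21.5$, the value of $D$ follows.

For the width, symmetry allows us to consider only directions $u$ with
$u_1\ge u_2\ge u_3\ge0$. Subtracting the vertex $(-2,-1,1)$ from $(2,1,1)$ and
from $(\kappa,\kappa,\kappa)$ gives the chords
\[
 c^1=(4,2,0),\qquad c^2=(\kappa+2,\kappa+1,\kappa-1).
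\]
The sets $\{u:c^i\cdot u\ge4|u|\}$ are convex cones. The first contains $(1,0,0)$,
$(1,1,0)$ and $(2,1,1)$. The second contains $(2,1,1)$, $(1,1,0)$ and $(1,1,1)$.
Together they cover all directions in question, so $w(\SB)\ge4$. Now \eqref{ub2}
gives $r(\SB)\ge2/\sqrt3$, and $\SB\subset\RT$ gives the reverse inequalities for
$w$ and $r$. Thus $\SB$ has equality in \eqref{ub2}, \eqref{ub3} and \eqref{ub4}.

\item[$\CW$] Let $\CW$ be any completion of $\SB$. It has
$w=D=\sqrt8\,\kappa$, and $R=\sqrt3\,\kappa$ by Jung's inequality. Its inradius is
$D-R$, as is shown below for the edge $(\SB,\CW)$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c|l}
Name & Symbol & $w/r$ & $D/w$ & $R/w$ & Equality in\\ \hline
Ball & $\B$ & $2$ & $1$ & $0.5$ & $lb_1,ub_1,ub_2$\\
Completed sailing boat & $\CW$ & $2.5798$ & $1$ & $0.6124$ & $ub_1,ub_2,ub_3$\\
Spatial sailing boat & $\SB$ & $3.4641$ & $1.1616$ & $0.7113$ & $ub_2,ub_3,ub_4$\\
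Regular tetrahedron & $\RT$ & $3.4641$ & $1.4142$ & $0.8660$ & $ub_4,ub_5,ub_6$\\
Last wedge & $T_1(s_2)$ & $3.4142$ & $2$ & $1.0138$ & $ub_5,ub_6$\\
Straight needle & $T_2(s_1)$ & $3.0377$ & $26$ & $13.0011$ & $ub_5,ub_6$
\end{tabular}
\medskip
\caption{Special bodies and their approximate radii. The last two belong to
families from Subsection \ref{ss:edges}.}\label{table}
\end{table}

\subsection{Edges of the diagrams}\label{ss:edges}

The edges which end in $\B$ consist of outer parallel bodies. In particular, the
\emph{sausages}, that is, the sums of a segment and a ball, realize all triples
with $w=2r$ and $D\ge w$, and all triples with $w=2r$ and $R\ge r$. The remaining
edges are the following.

\begin{itemize}
\item[$(\SB,\RT)$] By \eqref{eq:SB} and Lemma \ref{lem:fill} b), the bodies
$(1-\lambda)\SB+\lambda\RT$ realize, up to scaling, every triple with
\[
 w=2\sqrt3\,r\quad\text{and}\quad\sqrt{8/3}\,(w-r)\le D\le\sqrt2\,w .
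\]
They also realize every triple with $w=2\sqrt3\,r$ and $w-r\le R\le\sqrt3\,w/2$.

\item[$(\SB,\CW)$] Following \cite[Lemmas 2.2 and 2.3]{BG}, consider
$K_\lambda=(1-\lambda)\SB+\lambda\CW$. All these bodies have the diameter $D$ and
the circumradius $R=\sqrt{3/8}\,D$ of $\SB$, and
$w(K_\lambda)=4(1-\lambda)+\lambda D$.

Let $u^0,\dots,u^3$ be the outer unit facet normals of $\RT$. In these directions
the support function of $\SB$ is at most $4-R$. That of $\CW$ is at most $D-R$,
because $-Ru^i\in\CW$. Since $\sum u^i=0$, we get
$r(K_\lambda)\le w(K_\lambda)-R$, and equality holds by \eqref{ub2}. As
$w(K_\lambda)$ runs through $[4,D]$, the $K_\lambda$ realize, up to scaling, every
triple which has equality in \eqref{ub3} and satisfies \eqref{ub1} and
\eqref{ub4}.

\item[$T_1(s)$] For $s\in[s_2,s_3]$ the \emph{wedge} $T_1(s)$ has the vertices
\[
 \Big(\pm\tfrac1{\sqrt{2(1-\gamma)}},0,\tfrac12\Big),\qquad
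 \Big(0,\pm\tfrac1{\sqrt{2(1+\gamma)}},-\tfrac12\Big).
\]
Its gradients are $(\pm\sqrt{(1-\gamma)/2},0,\frac12)$ and
$(0,\pm\sqrt{(1+\gamma)/2},-\frac12)$. Their lengths are
$\frac12\sqrt{3\mp2\gamma}\le1$, and all their pairwise sums are unit vectors. By
Lemma \ref{lem:dict}, $w=1$ and
\[
 1/r=\sqrt{3-2\gamma}+\sqrt{3+2\gamma}=s ,
\]
where we used $9-4\gamma^2=(s^2-6)^2/4$. The first two vertices are at distance
$\delta_1$, and $\Delta=1-\gamma^2$. The point $(0,0,\gamma/(2-2\gamma^2))$ lies
in $T_1(s)$ and has distance $\rho_1$ from each vertex, so $R=\rho_1$.

\item[$T_2(s)$] For $d>0$ and $e,e'\in\R$ let $N(d,e,e')$ be the tetrahedron with
the vertices
\[
 (0,0,\pm d/2),\qquad\big(1,\pm1/\sqrt3,\,d(e\pm e')\big).
\]
Its gradients are
\[
 \big(-\tfrac12\mp e,\ \mp\sqrt3\,e',\ \pm1/d\big),\qquad
 \big(\tfrac12,\ \pm\sqrt3/2,\ 0\big).
\]
The last two and their sum are unit vectors, and $\Delta=3/d^2$.

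For $s\in(s_0,s_2]$ the \emph{straight needle} is $T_2(s)=N(\delta_2,e,0)$ with
$e=(\frac14-\delta_2^{-2})^{1/2}$. All pairwise sums of its gradients are unit
vectors. The first two gradients have squared lengths $\frac12\pm e$, so the
square of the sum of their lengths is $1+2/\delta_2=t$. Hence $w=1$ and $1/r=s$.
The point $(\frac16,0,0)$ has positive barycentric coordinates and distance
$\rho_2$ from each vertex, so $R=\rho_2$.

\item[$T_3(s)$] For $s\in(s_0,s_2]$ the \emph{twisted needle} is
$T_3(s)=N(\delta_3,0,e')$ with $e'=(2-t)/12$. Since
$\delta_3^{-2}=1-(8-t)^2/48$, its first two gradients have squared length $t/4$.
The squared lengths of the mixed pairwise sums are
$3(\frac12\pm e')^2+\delta_3^{-2}$, and the larger one equals $1$. Hence $w=1$ and
$1/r=s$ again, and $R\ge\delta_3/2=\rho_3$.
\end{itemize}

The last three items show the following.

\begin{lem}\label{lem:sharp}
Let $s\in(s_0,s_3]$. Among the tetrahedra $T_i(s)$ defined for this $s$, all of
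which have $w=1$ and $r=1/s$, there is one with $D\ge\delta(s)$ and
$\Delta=\Delta_*(s)$, and there is one with $R\ge\rho(s)$.
\end{lem}

\section{Proofs of the main results}\label{s:proofs}

Let $E$ be the three-dimensional vector space generated by symbols $a^0,\dots,a^3$
subject to $\sum a^i=0$. A tetrahedron with numbered vertices defines a scalar
product on $E$. Conversely, every scalar product comes from such a tetrahedron,
which is unique up to congruence.

By polarization, a symmetric bilinear form on $E$ is a linear function of the
seven values that its quadratic form takes at the $a^i$ and the $x^j$. These
values are subject only to the relation in Lemma \ref{lem:dict} b).

\begin{lem}\label{lem:convex}
The quantities $D(T)^2$, $R(T)^2$ and $1/\Delta(T)$ are convex functions of the
scalar product. They do not increase when a positive semidefinite form is added.
\end{lem}

\begin{proof}
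Let $G$ be the Gram matrix of $a^1,a^2,a^3$. The vector $y$ with entries
$a^k\cdot(v^i-v^j)$, $k=1,2,3$, does not depend on $T$, and
\[
 d_{ij}=y^{\mathsf T}G^{-1}y=\max_{c\in\R^3}\,(2c\cdot y-c^{\mathsf T}Gc).
\]
So $d_{ij}$ has both properties. They pass to $D^2=\max d_{ij}$ and, by Lemma
\ref{lem:dict} e), to $R^2$. For $1/\Delta=1/(4\det G)$ they follow from the
concavity and monotonicity of $\log\det$.
\end{proof}

From now on $s\in(s_0,s_3]$ is fixed, and
\[
 \CL=\Big\{\ell\in(0,1]^4:\ \sum\ell_i=s,\ \sum\ell_i^2\le3\Big\}.
\]
For $\ell\in\CL$ we consider the form with $|a^i|^2=\ell_i^2$ and
$|x^2|^2=|x^3|^2=1$. In the basis
\[
 p=\tfrac12(a^0-a^1),\qquad q=\tfrac12(a^2-a^3),\qquad z=a^0+a^1
\]
we have $a^{0,1}=\frac z2\pm p$, $a^{2,3}=-\frac z2\pm q$ and $x^{2,3}=p\pm q$. So
the matrix of this form is
\[
 M(\ell)=\begin{pmatrix}P&0&X\\0&Q&Y\\X&Y&Z\end{pmatrix},\qquad
 \begin{aligned}
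 P&=\tfrac14(2+\ell_0^2+\ell_1^2-\ell_2^2-\ell_3^2),& Q&=1-P,\\
 X&=\tfrac12(\ell_0^2-\ell_1^2),& Y&=\tfrac12(\ell_3^2-\ell_2^2),\\
 Z&=\textstyle\sum\ell_i^2-2\le1 .
 \end{aligned}
\]
Put $\Delta(\ell)=4\det M(\ell)=4(PQZ-QX^2-PY^2)$. Since $P,Q>0$, the matrix
$M(\ell)$ is positive definite if and only if $\Delta(\ell)>0$. In that case it
defines a tetrahedron $T(\ell)$ of width $1$, with $\Delta(T(\ell))=\Delta(\ell)$.

We call $\ell\in\CL$ \emph{good} if
\[
 \Delta(\ell)\ge\Delta_*(s)\ \ (>0),\qquad D(T(\ell))\le\delta(s),\qquad
 R(T(\ell))\le\rho(s).
\]
The next three lemmas will show that every $\ell\in\CL$ is good. The first one
provides the deformation, and the other two treat its possible end points.

\begin{lem}\label{lem:spread}
Let $\ell,\bar\ell\in\CL$ agree in their last two entries, and suppose that
$\bar\ell_0\ge\ell_0\ge\ell_1\ge\bar\ell_1$. If $\bar\ell$ is good, then so is
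$\ell$.
\end{lem}

\begin{proof}
Move from $\ell$ to $\bar\ell$ along the segment between them. The sum
$\sigma=\ell_0+\ell_1$ is constant, and we use $u=(\ell_0-\ell_1)^2$ as an
increasing parameter. Then
\[
 Z'=\tfrac12,\qquad P'=\tfrac18,\qquad Q'=-\tfrac18,\qquad Y'=0,
\]
\[
 4P=\sigma^2+u-Z,\qquad 4X^2=\sigma^2u,\qquad 4(PZ-X^2)=(\sigma^2-Z)(Z-u).
\]
Both factors in the last product decrease. They are positive along the whole
segment, since $0<\ell_i\le1$ gives
\[
 \sigma^2-Z=2\ell_0\ell_1+2-\ell_2^2-\ell_3^2>0,\qquad
 Z-u=2\ell_0\ell_1+\ell_2^2+\ell_3^2-2\ge2s-6>0 .
\]
Therefore $\Delta=Q(\sigma^2-Z)(Z-u)-4PY^2$ decreases. In particular,
$\Delta(\ell)\ge\Delta(\bar\ell)$, and all matrices along the way are positive
definite.

To compare $D$ and $R$ we pass from $M(\ell)$ to $M(\bar\ell)$ in two steps. In
the first step $P$, $X$ and $Z$ move as above, while $Q$ keeps its initial value;
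these matrices are positive definite all the more. In the second step $Q$ is
lowered to its final value. By Lemma \ref{lem:convex}, the second step does not
decrease $D$ or $R$.

In the first step put $\mu=X/P\ge0$, $\nu=Y/Q$ and
\[
 h^2=Z-\frac{X^2}P-\frac{Y^2}Q=\frac{(\sigma^2-Z)(Z-u)}{4P}-\frac{Y^2}Q>0 .
\]
Here $\nu$ is constant and $h>0$ decreases. We may take $p=(\sqrt P,0,0)$,
$q=(0,\sqrt Q,0)$ and $z=(\mu\sqrt P,\nu\sqrt Q,h)$. The vertices are then
\[
 v^{0,1}=\Big(\pm\frac1{2\sqrt P},\,0,\,\frac{1\mp\mu}{2h}\Big),\qquad
 v^{2,3}=\Big(0,\,\pm\frac1{2\sqrt Q},\,-\frac{1\pm\nu}{2h}\Big).
\]
With the constants $c_{2,3}=1\pm\nu/2$ we obtain, for $j=2,3$,
\[
 d_{01}=\frac1P+\frac{\mu^2}{h^2},\qquad d_{23}=\frac1Q+\frac{\nu^2}{h^2},\qquad
 d_{0j}=m_j-c_j\frac\mu{h^2},\qquad d_{1j}=m_j+c_j\frac\mu{h^2},
\]
where $m_j=d_{01}/4+1/(4Q)+c_j^2/h^2$.

Since $\mu^2=\sigma^2u/(4P^2)$ and $4P-u=\sigma^2-Z$, we have
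\[
 (\mu^2)'=\frac{\sigma^2(\sigma^2-Z)}{16P^3}>0 .
\]
Using $h^2\le(\sigma^2-Z)(Z-u)/(4P)$ and $\sigma^2>Z-u$, we get
\[
 d_{01}'\ge-\frac1{8P^2}+\frac{(\mu^2)'}{h^2}
 \ge-\frac1{8P^2}+\frac{\sigma^2}{4P^2(Z-u)}>0 .
\]
Hence $d_{01}$, $d_{23}$, $m_2$, $m_3$ and $\mu/h^2$ are all non-decreasing, and
so is
\[
 D^2=\max\{d_{01},\,d_{23},\,m_2+|c_2|\mu/h^2,\,m_3+|c_3|\mu/h^2\}.
\]
In Lemma \ref{lem:dict} e) we may interchange $\lambda_0$ and $\lambda_1$. So
$R^2$ is the maximum over $\lambda$ of
\[
 \lambda_0\lambda_1d_{01}+\lambda_2\lambda_3d_{23}
 +(\lambda_0+\lambda_1)(\lambda_2m_2+\lambda_3m_3)
 +\big|(\lambda_1-\lambda_0)(\lambda_2c_2+\lambda_3c_3)\big|\frac\mu{h^2},
\]
and it is non-decreasing as well.
\end{proof}

\begin{lem}\label{lem:needle}
Every $\ell\in\CL$ with $\ell_0=\ell_2=1$ is good. If in addition $Z=1$, then
$\Delta(\ell)=3/\delta_2^2$.
\end{lem}

\begin{proof}
Put $\alpha=\ell_1^2$, $\beta=\ell_3^2$, $\eta=(\alpha-\beta)/2$ and $\xi=1-Z$.
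Then $Z=\alpha+\beta$ and $(\ell_1+\ell_3)^2=t$, so $4\eta^2=t(2Z-t)$. It follows
that $0\le\xi\le1-t/2$, and in particular $s\le s_2$. From $P=(1+\eta)/2$ we
compute
\begin{align}
 \Delta(\ell)&=(1-\eta^2)Z-\tfrac12(1-\eta)(1-\alpha)^2
 -\tfrac12(1+\eta)(1-\beta)^2\notag\\
 &=\tfrac34-\tfrac32\xi-\tfrac14\xi^2-3\eta^2\label{eq:Deta}\\
 &=\tfrac34(t-1)^2+\tfrac14\,\xi\,\big(6(t-1)-\xi\big).\label{eq:Dxi}
\end{align}
The last expression is concave in $\xi$. Its value at $\xi=0$ is $3/\delta_2^2$,
and its value at $\xi=1-t/2$ is $t-1-t^2/16=3/\delta_3^2$. Hence
$\Delta(\ell)\ge\Delta_*(s)$, and Lemma \ref{lem:dict} d) gives $D\le\delta(s)$.

We turn to the circumradius, and write $\Delta=\Delta(\ell)$. Since $a^0$, $a^2$
and $a^0+a^2$ are unit vectors, the edge $[v^1,v^3]$ has length
$d=\sqrt{3/\Delta}$, and the projection of $T(\ell)$ along it is an equilateral
triangle of height $1$. So we may assume that
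\[
 v^{1,3}=(0,0,\pm d/2),\qquad v^0=(1,1/\sqrt3,\zeta_0),\qquad
 v^2=(1,-1/\sqrt3,\zeta_2).
\]
We have $a^2\cdot a^3=(\alpha-1)/2$ and $a^1\cdot a^2=-\alpha/2$. By Lemma
\ref{lem:dict} c), this gives $\Delta d_{01}=4\beta-(1-\alpha)^2$ and
$\Delta d_{03}=4\alpha-\alpha^2$. Hence
\[
 \frac43+\zeta_0^2-\frac{d^2}4=(v^1-v^0)\cdot(v^3-v^0)
 =\frac{d_{01}+d_{03}-d_{13}}2=\frac{J_0}\Delta,
\]
where $J_0=\alpha(1-\alpha)-2\xi$. In the same way,
$\frac43+\zeta_2^2-\frac{d^2}4=J_2/\Delta$ with $J_2=\beta(1-\beta)-2\xi$.

Suppose first that $\xi\ge1/8$. Then $J_0,J_2\le0$, so the ball with diameter
$[v^1,v^3]$ contains $T(\ell)$. Thus $R=d/2\le\delta(s)/2\le\rho(s)$.

Now let $\xi<1/8$. Since $6(t-1)>6(7-4\sqrt3)>1/8$, formula \eqref{eq:Dxi} gives
$d\le\delta_2$. By \eqref{eq:Deta} and $\alpha,\beta=\frac12-\frac\xi2\pm\eta$,
\[
 \frac\Delta3-J_0=\xi\Big(\frac32-\eta+\frac\xi6\Big),\qquad
 \frac\Delta3-J_2=\xi\Big(\frac32+\eta+\frac\xi6\Big).
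\]
Both are non-negative because $|\eta|\le1/2$. Hence
$\zeta_0^2,\zeta_2^2\le d^2/4-1$. This means that every vertex has squared
distance at most $d^2/4+1/36$ from $(\frac16,0,0)$. So $R\le\rho_2\le\rho(s)$.
\end{proof}

\begin{lem}\label{lem:equal}
Every $\ell\in\CL$ with $Z=1$ is good.
\end{lem}

\begin{proof}
Let $\eps^0=(1,1,1)$, $\eps^1=(1,-1,-1)$, $\eps^2=(-1,1,-1)$ and
$\eps^3=(-1,-1,1)$. For $y\in\R^3$ put
\[
 \omega(y)=y_1^2+y_2^2+y_3^2,\qquad
 \tau(y)=y_1^2y_2^2+y_1^2y_3^2+y_2^2y_3^2,\qquad\varphi(y)=y_1y_2y_3 .
\]
The elementary symmetric polynomials of the four numbers
$\theta-\frac12\eps^i\cdot y$ are
\begin{equation}\label{eq:sym}
\begin{aligned}
 e_1&=4\theta,& e_3&=4\theta^3-\omega\theta-\varphi,\\
 e_2&=6\theta^2-\tfrac12\omega,\qquad&
 e_4&=\theta^4-\tfrac12\omega\theta^2-\varphi\theta+\tfrac1{16}(\omega^2-4\tau).
\end{aligned}
\end{equation}
If these four numbers are non-negative, then $e_1e_3\ge16e_4\ge0$, by the
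inequality between the arithmetic and the harmonic mean.

Since $Z=1$, the form takes the value $1$ at each of $x^1,x^2,x^3$. So the
situation is symmetric in the indices $0,\dots,3$. The matrix of the form in the
basis $x^1,x^2,x^3$ is
\[
 G=\begin{pmatrix}1&g_3&g_2\\g_3&1&g_1\\g_2&g_1&1\end{pmatrix},\qquad
 g_j=\ell_0^2+\ell_j^2-\tfrac32 .
\]
We have $\ell_i^2=\frac34+\frac12\eps^i\cdot g$ and
\begin{equation}\label{eq:detG}
 \Delta:=\Delta(\ell)=\det G=1-\omega(g)+2\varphi(g).
\end{equation}

\medskip\noindent\emph{(i) The determinant.}
Put $k=s/2$ and define $y\in\R^3$ by $\ell_i=\frac12(k+\eps^i\cdot y)$. In this
step $\omega,\tau,\varphi$ are evaluated at $y$. From $\sum\ell_i^2=3$ we get
$\omega=3-k^2$, and so $k^2\omega=\gamma^2$. Moreover, $g_1=ky_1+y_2y_3$, and
cyclically. Therefore
\[
 \omega(g)=k^2\omega+6k\varphi+\tau,\qquad
 \varphi(g)=k(k^2+\omega)\varphi+k^2\tau+\varphi^2 .
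\]
Since $k^2+\omega=3$, the terms linear in $\varphi$ cancel in \eqref{eq:detG}, and
\begin{equation}\label{eq:key}
 \Delta=1-\gamma^2+(2k^2-1)\,\tau+2\varphi^2 .
\end{equation}
In particular $\Delta\ge1-\gamma^2$, which is the required bound for $s\ge s_2$.

Now let $s\le s_2$. Apply \eqref{eq:sym} to the non-negative numbers $1-\ell_i$,
for which $\theta=1-s/4$. Solving for $\varphi$ and $\tau$ gives
\[
 \varphi=\varphi_0-e_3,\qquad\tau=\tau_0+4(\theta e_3-e_4),
\]
where $\varphi_0$ and $\tau_0$ depend only on $s$. Here
\[
 \varphi_0=\theta(4\theta^2-\omega)=\theta(8\theta^2-8\theta+1)\le0,
\]
because $(2-\sqrt2)/4\le\theta<1/4$. Hence $\varphi^2\ge\varphi_0^2$ and
$\tau\ge\tau_0$.

Both inequalities are equalities when $\ell_0=\ell_2=1$, since then $e_3=e_4=0$.
Such a point with $Z=1$ exists in $\CL$, as $1<s-2\le\sqrt2$. By \eqref{eq:key} it
minimizes $\Delta$ among all points with $Z=1$, and Lemma \ref{lem:needle} yields
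\begin{equation}\label{eq:low}
 \Delta\ge3/\delta_2^2\ge\Delta_*(s)\qquad(s\le s_2).
\end{equation}

For later use we also note that
\begin{equation}\label{eq:g}
 |g_j|\le k|y_j|+\tfrac12(\omega-y_j^2)\le k\sqrt\omega=\gamma .
\end{equation}
Indeed, the middle term increases in $|y_j|$ on $[0,\sqrt\omega]$, because
$\omega<k^2$.

\medskip\noindent\emph{(ii) The diameter.}
For $s\le s_2$ use \eqref{eq:low} and Lemma \ref{lem:dict} d). For $s\ge s_2$ it
suffices by symmetry to bound $d_{01}$. We have
$|a^2\times a^3|^2=|z\times q|^2\le Q=(1-g_1)/2$. So by \eqref{eq:g},
\[
 d_{01}\le\frac{2(1+\gamma)}{1-\gamma^2}=\delta_1^2 .
\]

\medskip\noindent\emph{(iii) The circumradius.}
In this step $\omega,\tau,\varphi$ are evaluated at $g$. Put the centroid of the
vertices at the origin, so that $x^j\cdot v^i=\eps^i_j/2$. Let $H=G^{-1}$ and
\[
 c=\tfrac12\big(H_{23}\,x^1+H_{13}\,x^2+H_{12}\,x^3\big).
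\]
Since $\eps^i_1\eps^i_2\eps^i_3=1$, we get
\[
 |v^i|^2=\tfrac14(\eps^i)^{\mathsf T}H\eps^i=\tfrac14\tr H+2c\cdot v^i .
\]
So every vertex has squared distance $\frac14\tr H+|c|^2$ from $c$. Now
$\Delta H_{11}=1-g_1^2$ and $\Delta H_{23}=g_2g_3-g_1$, and cyclically. This gives
$\Delta\tr H=3-\omega$ and
\begin{align*}
 4\Delta^2|c|^2&=\sum_{\rm cyc}(g_2g_3-g_1)^2
 +2\sum_{\rm cyc}g_3(g_2g_3-g_1)(g_1g_3-g_2)\\
 &=\omega-3\tau+2\varphi\omega=\omega\Delta+\omega^2-3\tau .
\end{align*}
Therefore
\begin{equation}\label{eq:R}
 R^2\le\frac3{4\Delta}+\frac I{4\Delta^2},\qquad
 I:=\omega^2-3\tau=\frac12\sum_{i<j}(g_i^2-g_j^2)^2 .
\end{equation}

Let $s\ge s_2$. The quantity $I$ is convex in $(g_1^2,g_2^2,g_3^2)$, and this
point lies in $[0,\gamma^2]^3$ by \eqref{eq:g}. Checking the vertices of this cube
gives $I\le\gamma^4$. Together with $\Delta\ge1-\gamma^2$, inequality \eqref{eq:R}
becomes $R\le\rho_1$.

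Let $s\le s_2$. Apply \eqref{eq:sym} to the non-negative numbers
$1-\ell_i^2=\frac14-\frac12\eps^i\cdot g$. Now $e_1=1$, and one finds
\[
 \Delta=3e_2-2e_3,\qquad I=e_2^2-3e_3+12e_4 .
\]
Since $e_2\le3/8$ and $e_4\le e_3/16$,
\[
 \frac{\Delta^2}9-I=3e_3-\frac43e_2e_3+\frac49e_3^2-12e_4
 \ge\Big(3-\frac12-\frac34\Big)e_3\ge0 .
\]
So \eqref{eq:R} and \eqref{eq:low} give $R^2\le\delta_2^2/4+1/36=\rho_2^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:D} and \ref{thm:R} and of Corollary
\ref{cor:vol}]
We first check that every $\ell\in\CL$ is good. Goodness is unaffected by
interchanging the indices $0$ and $1$, the indices $2$ and $3$, or the two pairs.
So we may assume that $\ell_0\ge\ell_1$ and $\ell_2\ge\ell_3$.

Raise $\ell_0$ and lower $\ell_1$ by the same amount, until $\ell_0=1$ or $Z=1$.
If still $Z<1$, do the same with $\ell_2$ and $\ell_3$. All entries stay positive,
because $s>3$. The end point is good by Lemma \ref{lem:needle} or Lemma
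\ref{lem:equal}. Hence $\ell$ is good by Lemma \ref{lem:spread}.

Now let $K\in\CK^3$ with $w(K)=1$ and $s=1/r(K)>s_0$. Take $T\supset K$ from Lemma
\ref{lem:enlarge}. Then $w(T)\ge1$, so by Lemma \ref{lem:dict} the lengths of the
gradients of $T$ form a point $\ell\in\CL$. The three numbers $1-|x^j|^2$ are
non-negative, and their sum is $1-Z$. Hence $(|x^1|^2,|x^2|^2,|x^3|^2)$ is a
convex combination of
\[
 (Z,1,1),\qquad(1,Z,1),\qquad(1,1,Z).
\]
The scalar product of $T$ is the same convex combination of the three forms which
take these values at the $x^j$ and the values $\ell_i^2$ at the $a^i$. After
renumbering the vertices, each of these forms is given by $M(\ell')$ for a
permutation $\ell'$ of $\ell$. Since every $\ell'$ is good, the three forms are
positive definite, and Lemma \ref{lem:convex} yields
\[
 D(T)\le\delta(s),\qquad R(T)\le\rho(s),\qquad\Delta(T)\ge\Delta_*(s).
\]
As $K\subset T$, this proves both theorems. It also proves the bounds in the
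corollary, because $V(T)=1/(3\sqrt{\Delta(T)})$ and $S(T)=3V(T)/r(T)$. They are
attained by Lemma \ref{lem:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
The inequalities are necessary by Proposition \ref{prop:known} and Theorems
\ref{thm:D} and \ref{thm:R}. We show that they are sufficient. Triples with $w=2r$
belong to sausages, so we assume that $w>2r$.

a) For $\eps\in[0,r)$ consider the triple $(r-\eps,w-2\eps,D-2\eps)$. It satisfies
\eqref{lb1} and \eqref{ub1}. The set of those $\eps$ for which it also satisfies
\eqref{ub3}, \eqref{ub4} and \eqref{ub5} contains $0$. This set is compact,
because $\delta$ is continuous and \eqref{ub4} forces
\[
 r-\eps\ge\frac{w-2r}{2\sqrt3-2}>0 .
\]
Let $\eps$ be its largest element. Since $\delta(s)\to\infty$ as
$s\downarrow s_0$, at least one of \eqref{ub3}, \eqref{ub4} and \eqref{ub5} is an
equality for this $\eps$; otherwise $\eps$ could be increased.

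If it is \eqref{ub3}, then the triple belongs to a scaled body from the edge
$(\SB,\CW)$. If it is \eqref{ub4}, then it belongs to one from the edge
$(\SB,\RT)$, because $\delta(s_3)=\sqrt2$. If it is \eqref{ub5}, then it belongs
to a scaled tetrahedron $T_i(s)$, by Lemma \ref{lem:sharp} and Theorem
\ref{thm:D}. In each case call this body $K$. By Lemma \ref{lem:fill} a), the body
$K+\eps\B$ has inradius $r$, width $w$ and diameter $D$.

b) Argue in the same way with $(r-\eps,w-2\eps,R-\eps)$, which satisfies
\eqref{lb1} and \eqref{ub2} for every $\eps$. At the largest admissible $\eps$
there is equality in \eqref{ub4} or in \eqref{ub6}. In the first case use the edge
$(\SB,\RT)$ and $\rho(s_3)=\sqrt3/2$. In the second case use Lemma \ref{lem:sharp}
and Theorem \ref{thm:R}. Adding $\eps\B$ finishes the proof.
\end{proof}

\section{Final remarks}\label{s:final}

The constant $s_0$ has appeared before. Tamvakis \cite{Ta} proved that it is the
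largest perimeter of a convex quadrilateral of diameter $1$, and the gradients of
the twisted needles converge to the side vectors of his extremal quadrilateral as
$s\downarrow s_0$. We did not use his theorem, and it can be read off from Section
\ref{s:proofs}. Indeed, the side vectors of a convex quadrilateral of diameter $1$
sum to zero, and every sum of some of them has length at most $1$. If the
perimeter exceeded $s_0$, the form they define on $E$ would be a convex
combination of positive definite forms. This is impossible for vectors in a plane.

\medskip

We do not settle the two diagrams in dimensions $n\ge4$. The formulas for $r$, $w$
and $R$ in Lemma \ref{lem:dict}, as well as Lemma \ref{lem:convex}, have obvious
versions for $n$-simplices. However, the width of an $n$-simplex is governed by
$2^n-1$ sums of gradients, while its scalar product has only $\binom{n+1}2$
parameters. For $n=3$ this leaves a single linear relation, and our reduction
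depends on that. A natural first step for larger $n$ would be to maximize
$\sum|a^i|$ over all $n+1$ vectors in $\R^{n-1}$ whose sum is zero and all of
whose partial sums lie in the unit ball. This maximum is $2$ for $n=2$ and $s_0$
for $n=3$.

\begin{thebibliography}{99}

\bibitem{Al} R.~Alexander, \emph{The width and diameter of a simplex}, Geom.
Dedicata \textbf{6} (1977), 87--94.

\bibitem{Bl} W.~Blaschke, \emph{Eine Frage \"uber konvexe K\"orper}, Jahresber.
Deutsch. Math.-Verein. \textbf{25} (1916), 121--125.

\bibitem{BF} T.~Bonnesen and W.~Fenchel, \emph{Theorie der konvexen K\"orper},
Springer, Berlin, 1934.

\bibitem{BG} R.~Brandenberg and B.~Gonz\'alez Merino, \emph{A complete
3-dimensional Blaschke--Santal\'o diagram}, Math. Inequal. Appl. \textbf{20}
(2017), 301--348. Numbering as in arXiv:1404.6808.

\bibitem{BGR} R.~Brandenberg, B.~Gonz\'alez Merino and M.~Runge, \emph{A complete
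system of inequalities for the diameter, in-, and circumradius in the
3-dimensional Euclidean space}, arXiv:2509.05028 (2025).

\bibitem{BGR2} R.~Brandenberg, B.~Gonz\'alez Merino and M.~Runge,
\emph{Minimization of the inradius of convex bodies for prescribed diameter and
circumradius in Minkowski spaces}, arXiv:2606.15823 (2026).

\bibitem{BK} R.~Brandenberg and S.~K\"onig, \emph{No dimension-independent
core-sets for containment under homothetics}, Discrete Comput. Geom. \textbf{49}
(2013), 3--21.

\bibitem{GM} B.~Gonz\'alez Merino, \emph{Narrowing the gaps of the missing
Blaschke--Santal\'o diagrams}, arXiv:2309.07772 (2023).

\bibitem{HC} M.~A. Hern\'andez Cifre, \emph{Is there a planar convex set with
given width, diameter, and inradius?}, Amer. Math. Monthly \textbf{107} (2000),
893--900.

\bibitem{HPSS} M.~A. Hern\'andez Cifre, J.~A. Pastor, G.~Salinas and S.~Segura
Gomis, \emph{Complete systems of inequalities for centrally symmetric convex sets
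in the $n$-dimensional space}, Arch. Inequal. Appl. \textbf{1} (2003).

\bibitem{HSa} M.~A. Hern\'andez Cifre and G.~Salinas, \emph{Some optimization
problems for planar convex figures}, Rend. Circ. Mat. Palermo (2) Suppl.
\textbf{70} (2002), 395--405.

\bibitem{HCS} M.~A. Hern\'andez Cifre and S.~Segura Gomis, \emph{The missing
boundaries of the Santal\'o diagrams for the cases $(d,w,R)$ and $(w,R,r)$},
Discrete Comput. Geom. \textbf{23} (2000), 381--388.

\bibitem{Ju} H.~Jung, \emph{\"Uber die kleinste Kugel, die eine r\"aumliche Figur
einschlie\ss t}, J. Reine Angew. Math. \textbf{123} (1901), 241--257.

\bibitem{Sa} L.~A. Santal\'o, \emph{Sobre los sistemas completos de desigualdades
entre tres elementos de una figura convexa plana}, Math. Notae \textbf{17} (1961),
82--104.

\bibitem{St} P.~Steinhagen, \emph{\"Uber die gr\"o\ss te Kugel in einer konvexen
Punktmenge}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 15--26.

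\bibitem{Ta} N.~K. Tamvakis, \emph{On the perimeter and the area of the convex
polygons of a given diameter}, Bull. Greek Math. Soc. \textbf{28} (1987),
115--132.

\end{thebibliography}

\end{document}
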